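\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\LARGE A Short Construction of Higher Genus Symplectic\\[4pt]
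Invariants and Their Composition Law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This note returns to the paper \cite{RT2}, in which Ruan and Tian extended
their work on quantum cohomology \cite{RT1} to Riemann surfaces with varying
complex structure. We give a short proof of its main result: the existence of
the GW-invariants of a semi-positive symplectic manifold in every genus,
together with their composition law.

Let $(V,\omega)$ be a closed symplectic manifold of dimension $2n$. It is
\emph{semi-positive} if no compatible almost complex structure admits a
holomorphic sphere with $3-n\le c_1<0$. Let $\Mb_{g,k}$ be the
Deligne--Mumford space and let $A\in H_2(V,\Z)$. Take a cycle $K$ in
$\Mb_{g,k}$ and cycles in $V$ representing classes $\alpha_1,\dots,\alpha_k$.
Informally, $\Psi^V_{(A,g,k)}([K];\alpha_1,\dots,\alpha_k)$ is the signed
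number of maps in the class $A$, defined on curves belonging to $K$, which solve
a generic inhomogeneous Cauchy--Riemann equation and send the marked points
into the given cycles. It is zero unless $\dim K+\sum\dim\alpha_i$ equals
\begin{equation}\label{d}
d=2nk-2c_1(A)-2n(1-g).
\end{equation}

\begin{thmA}[Theorem \ref{main}]
For semi-positive $V$ and $2g+k\ge3$, this count defines a multilinear map
\[
\Psi^V_{(A,g,k)}:H_*(\Mb_{g,k},\Q)\times H_*(V,\Z)^k\longrightarrow\Q .
\]
It depends only on $\omega$, and is unchanged when $\omega$ is deformed through
semi-positive forms.
\end{thmA}

Let $\theta:\Mb_{g_1,k_1+1}\times\Mb_{g_2,k_2+1}\to\Mb_{g,k}$ join the last
marked point of one curve to the first of the other. Let
$\mu:\Mb_{g-1,k+2}\to\Mb_{g,k}$ join the last two marked points. In a
homogeneous basis of $H_*(V,\Q)$, write the class of the diagonal as
$[\Delta]=\sum\eta^{ab}\beta_a\times\beta_b$. Thus $(\eta^{ab})$ is the inverse
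of the intersection matrix, with the usual sign convention in odd degrees.

\begin{thmB}[Theorem \ref{comp}]
For semi-positive $V$, homogeneous classes $[K_i]$, and
$\varepsilon=(-1)^{\dim K_1\dim K_2}$,
\begin{align}
&\Psi^V_{(A,g,k)}(\theta_*[K_1\times K_2];\alpha_1,\dots,\alpha_k)\label{B1}\\
&\quad=\varepsilon\sum_{A_1+A_2=A}\sum_{a,b}
\Psi^V_{(A_1,g_1,k_1+1)}([K_1];\{\alpha_i\}_{i\le k_1},\beta_a)\,\eta^{ab}\,
\Psi^V_{(A_2,g_2,k_2+1)}([K_2];\beta_b,\{\alpha_i\}_{i>k_1}),\notag\\
&\Psi^V_{(A,g,k)}(\mu_*[K_0];\alpha_1,\dots,\alpha_k)
=\sum_{a,b}\Psi^V_{(A,g-1,k+2)}([K_0];\alpha_1,\dots,\alpha_k,\beta_a,\beta_b)\,
\eta^{ab}.\label{B2}
\end{align}
\end{thmB}

The Koszul sign $\varepsilon$ is left implicit in \cite{RT2}. Other partitions
of the marked points are covered by relabelling. The $k$-reduction formulas
and the applications in \cite{RT2} are not treated here.

The original proof has three long parts. Automorphisms of curves are removed
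by finite covers of $\Mb_{g,k}$, which must be compared with each other and
adapted to $\theta$ and $\mu$. Bubbling is controlled by stratifying a space of
reduced maps according to all its components and their coincidences. The
composition law rests on the gluing theorem of \cite{RT1}. Zinger \cite{Z}
has streamlined the first two parts, keeping the covers and the strata.
McDuff and Salamon \cite{MS} treat genus zero. Sikorav \cite{Sik} gives a
concise version of the usual gluing argument, with an approximate solution and
a uniformly bounded right inverse. Virtual methods, from \cite{FO,LT,Sie} to
the global charts of \cite{AMS,HS}, dispense with semi-positivity; in the last
setting Hirschi \cite{H} proved the axioms and the agreement with \cite{RT2}.
These methods give more, but they add a virtual construction to the gluing
analysis. We replace each of the three parts by something shorter.

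\emph{No covers.} We attach a cohomology class to every family of curves and
show that it is natural. It then descends to $\Mb_{g,k}$, because curves
equipped with many spanning sections of a pluricanonical bundle form a manifold
with the rational cohomology of $\Mb_{g,k}$ in any prescribed range. This is
the familiar approximation of a quotient stack \cite{To}; framed curves also
underlie \cite{AMS,HS}. The passage from a thin boundary to a cohomology class
is as in \cite{IP}.

\emph{No reduced maps.} From each bubble tree we keep only one chain of simple
spheres. Varying the inhomogeneous term moves the principal component freely,
so different trees never have to be compared. The transversality argument for a
chain is McDuff's (see \cite{MS}), and perturbations supported away from the
nodes come from \cite{LT,Z}.

\emph{Gluing on a fixed Banach space.} We write the equation on the smoothed
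curve as an equation, \eqref{F} below, for a map from the \emph{nodal} curve.
Its derivative converges in operator norm as the neck closes, so the ordinary
inverse function theorem applies. No right inverse is constructed, and no
weighted norms or decay estimates are used. Laurent expansions on the neck were
used for related purposes in \cite{IS,RRS}, and Cauchy integrals in \cite{Sie};
see also the local gluing theorem in \cite{Sh}. Coupled equations on the two
pieces occur in \cite{HT}, and our uniqueness estimate is modelled on
\cite[\S3.3]{Sik}. We do not know an earlier source for \eqref{F} and its norm
continuity.

We quote only general results: Gromov compactness, the local theory of
holomorphic curves and Cauchy--Riemann operators, the Sard--Smale theorem,
the deformation theory of stable curves, and classical topology. No result of
\cite{RT1,RT2} and no gluing theorem is assumed.

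Section 2 defines the invariants and deduces both theorems from three
propositions. The first of these is proved in Section 3, and the other two in
Section 4.

\section{Invariants of families and the composition law}

From now on $V$ is semi-positive, (co)homology is rational, dimensions are
real, and almost complex structures are compatible with $\omega$.

A \emph{family} is a proper flat holomorphic map $\cC\to S$ over a complex
manifold, with sections $x_1,\dots,x_k$, whose fibers $C_s$ are stable marked
curves. We allow disconnected fibers and define $g$ by
$\chi(\mathcal O_{C_s})=1-g$. Let $S^\circ\subset S$ be the open set where the
number of nodes is locally constant. The locus with at least $h$ nodes is
analytic. Hence $S\setminus S^\circ$ is a countable union of submanifolds of
codimension at least two, on each of which the number of nodes is constant.
The family is \emph{generically smooth} if its fibers over $S^\circ$ are smooth.

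Given $J$, an \emph{inhomogeneous term} $\nu$ assigns smoothly to
$(z,v)\in\cC\times V$ an antilinear map $T_zC_s\to T_vV$. Near a node
$xy=\lambda(s)$, smoothness means that $\nu=a\,d\bar x+b\,d\bar y$ with $a,b$
smooth in $(s,x,y,v)$. Such terms pull back under base change and under
normalization. The equation to be solved is
\begin{equation}\label{CR}
\db_Ju=\nu(z,u(z)).
\end{equation}

\begin{definition}
A \emph{stable $(J,\nu)$-map over $s$} is a continuous map $u$ to $V$ from a
nodal curve obtained by adding trees of spheres to $C_s$. A tree is either
inserted between the two branches of a node or attached at a smooth point. If
that point is $x_i$, the marked point moves onto the tree. We require that $u$
solve \eqref{CR} on the normalization of $C_s$, that it be $J$-holomorphic on
the spheres, and that each constant sphere have at least three special points.
In particular $u$ is nonconstant on every tree.
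\end{definition}

Let $\Mb$ be the space of stable $(J,\nu)$-maps of total class $A$, up to
reparametrization of the spheres. Let $\M$ consist of those which lie over
$S^\circ$ and have no trees. With $d$ as in \eqref{d}, put
\[
Z=S\times V^k,\quad m=\dim Z-d,\quad
e(u)=(s,u(x_1),\dots,u(x_k)),\quad \Omega=e(\Mb\setminus\M).
\]
By Gromov compactness (Theorem \ref{gromov}), $e:\Mb\to Z$ is proper and
$\Omega$ is closed. We write $\dim Y\le q$ if $Y$ is covered by countably many
smooth images of manifolds of dimension at most $q$.

\begin{definition}
The pair $(J,\nu)$ is \emph{regular} (for $\cC$ and $A$) if the linearization
of \eqref{CR} in $(s,u)$ is onto at every point of $\M$, and $\dim\Omega\le m-2$.
\end{definition}

We linearize from $W^{1,4}$ to $L^4$. On a nodal curve we use sections over the
normalization whose values match at the nodes. For a regular pair, $\M$ is a
manifold of dimension $m$ by Riemann--Roch.

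Orientations come from the usual rule \cite[\S\S3.1, A.2]{MS}. Let
$\cL:T\oplus W\to Y$ be real linear, where $T$ is oriented and of finite even
dimension, and $W,Y$ are complex Banach spaces. Let $\cL'$ be the complex linear
part of $\cL|_W$, extended by zero on $T$. If $\cL'$ is Fredholm and $\cL-\cL'$
is compact, the segment from $\cL'$ to $\cL$ orients the determinant line of
$\cL$. This orients $\M$. It also gives each invertible $\cL$ of this kind a
\emph{sign}, which is locally constant in the operator norm.

\begin{proposition}\label{generic}
\emph{(1)} For a dense set of $J$ the following holds. Let $\cC$ be a family,
and take finitely many families obtained from it by base change, possibly
followed by cutting a node and marking its two branches. Then any inhomogeneous
term on $\cC$ can be perturbed, without changing it near the nodes, so that
$(J,\nu)$ is regular for all these families and all $A$.

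\emph{(2)} Let $\omega_\tau$, $\tau\in\R$, be a path of semi-positive forms,
constant for $\tau\le0$ and for $\tau\ge1$. Regular pairs for $\omega_0$ and
$\omega_1$ can be joined by a path $(J_\tau,\nu_\tau)$, constant on the same
half-lines, which is regular with $Z$ replaced by $Z\times\R$ and $m$ by $m+1$.
\end{proposition}

Let $\cC$ be generically smooth and let $(J,\nu)$ be regular. The Hausdorff
dimension of $\Omega$, and hence its covering dimension \cite[Ch.~VII]{HW}, is
at most $m-2$. So $H^j_c(\Omega)=0$ for $j>m-2$, and
$H^m_c(Z\setminus\Omega)\cong H^m_c(Z)$. By Poincar\'e duality, restriction
$H^d(Z)\to H^d(Z\setminus\Omega)$ is an isomorphism. Over $Z\setminus\Omega$,
the map $e$ is a proper map of oriented manifolds.

\begin{definition}\label{class}
$I_{\cC}=I_{\cC,A}\in H^d(Z)$ is the class whose restriction to
$Z\setminus\Omega$ is Poincar\'e dual to $e$.
\end{definition}

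Enlarging $\Omega$ to another closed set of dimension at most $m-2$ does not
change this class. If $F:B\to Z\setminus\Omega$ is a smooth or piecewise smooth
$d$-cycle transverse to $e$, then
\begin{equation}\label{count}
\langle I_{\cC},F_*[B]\rangle=\text{the signed number of pairs $(b,u)$ with }
e(u)=F(b).
\end{equation}
By Sard's theorem, any $d$-cycle can be moved into this position. At a pair
$(b,u)$, let $\cL$ be the linearization in $(b,u)$ of \eqref{CR} together with
the conditions at the marked points. Transversality means that $\cL$ is
invertible, and the sign of the pair is the sign of $\cL$.

\begin{proposition}\label{props}
For generically smooth families:

\emph{(1)} $I_{\cC}$ is independent of the regular pair and of semi-positive
deformations of $\omega$.

\emph{(2)} If $\phi:S'\to S$ is holomorphic and $\phi^*\cC$ is generically
smooth, then $I_{\phi^*\cC}=(\phi\times\id)^*I_{\cC}$.

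\emph{(3)} For the disjoint union $\cC_1\sqcup\cC_2$ over $S_1\times S_2$, one has
$I_{\cC_1\sqcup\cC_2,A}=\sum_{A_1+A_2=A}I_{\cC_1,A_1}\times I_{\cC_2,A_2}$.
The sum is finite on each cycle.
\end{proposition}

We now pass to $\Mb_{g,k}$. For a connected stable curve $C$, the bundle
$\omega_C(x_1+\dots+x_k)^{\otimes3}$ is very ample. In a family its spaces of
sections form a vector bundle, whose rank $q$ depends only on $(g,k)$
\cite[Ch.~X]{ACG}. Let $S_N\to S$ be the bundle of $N$-tuples of sections which
span. Its fiber is a complex Stiefel manifold, and so is $2(N-q)$-connected.

\begin{lemma}\label{frames}
For $N\ge q$ there is a generically smooth family $\cU\to X$ of connected
curves of type $(g,k)$ with the following properties.

\emph{(1)} For any family $\cC\to S$ of such curves, the pull-back of $\cC$ to
$S_N$ is induced from $\cU$ by a holomorphic map $S_N\to X$.

\emph{(2)} $X\to\Mb_{g,k}$ is an isomorphism on $H^j$ for $j\le2(N-q)$.

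\emph{(3)} Near a curve with one node, $X$ has coordinates $(t,w)$ in which
$\cU$ is given near the node by $xy=t$.
\end{lemma}

\begin{proof}
The space $\Mb_{g,k}$ has a basis of open sets $U/\Gamma$. Here $U$ is a ball
carrying the universal deformation of a curve, $\Gamma$ is the finite
automorphism group of that curve, and each isomorphism between fibers comes
from a unique element of $\Gamma$ \cite[Ch.~XI]{ACG}. An automorphism fixing a
spanning set of sections of a very ample bundle is trivial. So $\Gamma$ acts
freely on $U_N$, and the manifolds $U_N/\Gamma$, with their families, glue to
give $\cU\to X$. Properties (1) and (3) are inherited from the universal
deformation. Since $H^j(U_N/\Gamma)=H^j(U_N)^\Gamma$ is the cohomology of a point
for $j\le2(N-q)$, the Leray spectral sequence gives (2).
\end{proof}

\begin{theorem}\label{main}
For $2g+k\ge3$ there is a unique class $I_{A,g,k}\in H^d(\Mb_{g,k}\times V^k)$
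which pulls back to $I_{\cC,A}$ for every generically smooth family $\cC$ of
connected curves of type $(g,k)$. It is invariant under semi-positive
deformations of $\omega$. Theorem A holds with
\begin{equation}\label{Psi}
\Psi^V_{(A,g,k)}([K];\alpha_1,\dots,\alpha_k)
=\langle I_{A,g,k},[K]\times\alpha_1\times\dots\times\alpha_k\rangle .
\end{equation}
\end{theorem}

\begin{proof}
Take $2(N-q)\ge\max(d,0)$. By Lemma \ref{frames}(2), exactly one class
$I_{A,g,k}$ pulls back to $I_{\cU}$. For any $\cC\to S$, apply Proposition
\ref{props}(2) to the two maps $S\leftarrow S_N\to X$. It shows that $I_{\cC}$
and the pull-back of $I_{A,g,k}$ agree on $S_N\times V^k$. They therefore agree
on $S\times V^k$, since $S_N\to S$ is injective on cohomology in degrees at
most $d$. Invariance follows from Proposition \ref{props}(1). Finally, every
$[K]$ lifts to $X$ for large $N$, so \eqref{count} expresses \eqref{Psi} as the
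count described in Section 1.
\end{proof}

\begin{remark}
These are the invariants of \cite{RT2}. There $p:S\to\Mb_{g,k}$ is a cover of
degree $\lambda$ carrying a family, and $\nu$ is restricted from an ambient
projective space. The invariant is $1/\lambda$ times the count \eqref{count}
for a cycle representing $p_![K]\times\alpha_1\times\dots\times\alpha_k$, where
$p_!$ is the transfer. As $p_*p_!=\lambda$, Theorem \ref{main} identifies this
with \eqref{Psi}.

If $S$ has quotient singularities, as \cite{RT2} allows, remove them from
$S^\circ$. They have codimension at least two, $Z$ still satisfies rational
Poincar\'e duality, and $e(\M)$ lies in its nonsingular part. So the proofs
apply unchanged. They also apply with tame structures in place of compatible
ones, if the semi-positivity condition holds for these. It does under the usual
condition that no spherical class has $\omega>0$ and $3-n\le c_1<0$.
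\end{remark}

The composition law comes from extending naturality to nodal families.

\begin{proposition}\label{nodal}
Let $\phi:S\to X$ be holomorphic. Suppose that $\phi^*\cU$ is obtained from a
generically smooth family $\widetilde\cC$ with $k+2$ marked points by joining
the last two. Then for $z\in H_d(S\times V^k)$,
\[
\langle I_{\cU},(\phi\times\id)_*z\rangle
=\langle I_{\widetilde\cC},z\times[\Delta]\rangle .
\]
\end{proposition}

\begin{theorem}\label{comp}
Formulas \eqref{B1} and \eqref{B2} hold whenever the moduli spaces in them are
in the stable range.
\end{theorem}

\begin{proof}
For \eqref{B2}, start with the family of Lemma \ref{frames} for $(g-1,k+2)$.
For \eqref{B1}, start with the disjoint union of the families for $(g_1,k_1+1)$
and $(g_2,k_2+1)$, over the product of their bases. Join the two distinguished
points, and let $S$ be the bundle of spanning $N$-tuples for the resulting nodal
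family. Lemma \ref{frames}(1) gives a map $\phi:S\to X$ which covers $\mu$,
respectively $\theta$. For large $N$, the class $[K_0]$, respectively
$[K_1\times K_2]$, lifts to a class $K'$ in $H_*(S)$.

Apply Proposition \ref{nodal} to $z=K'\times\alpha_1\times\dots\times\alpha_k$,
expand $[\Delta]$, and use Theorem \ref{main} and Proposition \ref{props}(2),(3).
This gives both formulas. In \eqref{B1} one must move $K_2$ past
$\alpha_1\times\dots\times\alpha_{k_1}\times\beta_a$. Since \eqref{d} is even,
the latter class has the parity of $K_1$ in every nonzero term, whence the sign
$\varepsilon$.
\end{proof}

\section{Compactness and transversality}

This section proves Proposition \ref{generic}. To treat both parts at once, we
let the data depend on $\tau\in P$, where $P$ is a point or the interval $(0,1)$,
and we put $\delta=\dim P$. We use the following form of Gromov's theorem.

\begin{theorem}\label{gromov}
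Let $(\omega_\tau,J_\tau,\nu_\tau)$ be smooth in $\tau\in\R$. A sequence of
stable maps with $(\tau,s)$ in a compact set and with bounded symplectic area
has a subsequence, of constant class, converging to a stable map. The map $e$
is continuous. If the limit has no trees, then eventually neither do the terms;
in that case the graphs converge in $\cC\times V$ in the Hausdorff sense, and
the maps converge smoothly away from the nodes.
\end{theorem}

To reduce this to the standard statement \cite{G,Ye}, \cite[\S11]{FO}, embed
$\cC$ in $S\times\bP^l$ locally over $S$ and extend $\nu$. The graphs of
solutions are then holomorphic for almost complex structures on $\bP^l\times V$,
tamed by $\omega$ plus a large multiple of the Fubini--Study form. The
projection of a limit to $\bP^l$ stabilizes to the embedded curve $C_s$. So the
limit is a stable $(J,\nu)$-map over $s$.

All our transversality statements rest on one linear fact.

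\begin{lemma}\label{linear}
Let $\mathcal D$ be a real linear Cauchy--Riemann operator over a closed Riemann
surface, and let $z_1,\dots,z_l$ be distinct points. Suppose that a functional
$(\eta,w_1,\dots,w_l)$ annihilates the image of the Fredholm operator
$\xi\mapsto(\mathcal D\xi,\xi(z_1),\dots,\xi(z_l))$. If $\eta$ vanishes on a
nonempty open subset of each component, then the functional is zero.
\end{lemma}

\begin{proof}
Away from the $z_j$ we have $\mathcal D^*\eta=0$. So $\eta$ is smooth there and
vanishes by unique continuation \cite[\S2.3]{MS}. Then $w_j=0$, since the values
$\xi(z_j)$ are arbitrary.
\end{proof}

We perturb $J$ to $J\exp(\sum a_iY_i)$ and $\nu$ to $\nu+\sum a_i\nu_i$. Here
the $Y_i$ and $\nu_i$ are dense sequences of compactly supported variations, and
$(a_i)$ lies in an $\ell^1$ space with weights so large that the sums converge
smoothly. The $\nu_i$ are supported over a fixed open subset of $\cC$ which
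meets every irreducible component of every fiber, and whose closure contains no
node. \emph{Generic} means residual in this Banach space. Suppose that the
linearization of an equation, including variations of the data, is onto at
every solution. Then, by the Sard--Smale theorem, the equation is transverse for
generic data. Countably many equations can be treated at once.

\begin{lemma}\label{chains}
For generic $J=(J_\tau)$ and each integer $c$ there are smooth maps
$R^1_c\to P\times V$ and $R^2_c\to P\times V^2$, from countable unions of
manifolds of dimensions
\[
\dim R^1_c\le2n+2c-4+\delta,\qquad \dim R^2_c\le2n+2c-2+\delta,
\]
with the following property. If $v$ and $v'$ lie on a nonconstant tree of
$J_\tau$-spheres with total Chern number $c$, then $(\tau,v)$ and $(\tau,v,v')$
lie in the respective images.
\end{lemma}

\begin{proof}
Consider \emph{chains} $(\tau,u_1,\dots,u_l)$ of simple $J_\tau$-spheres with
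distinct images and with $u_i(\infty)=u_{i+1}(0)$. Each $u_i$ has a nonempty
open set of points $z$ such that $du_i(z)\ne0$ and no other point of the $l$
spheres maps to $u_i(z)$ \cite[\S2.5]{MS}. A variation of $J$ supported near
$u_i(z)$ changes the equations only near $z$, and by an arbitrary value at $z$
\cite[Lemma~3.2.2]{MS}. So a functional annihilating the full linearization
vanishes on these open sets, and it is zero by Lemma \ref{linear}. For generic
$J$, the chains of total Chern number $c'$ thus form a manifold of dimension
\[
\delta+2nl+2c'-2n(l-1)=\delta+2n+2c'.
\]

For $l=1$ the six-dimensional group $PSL_2(\C)$ acts freely. As $\delta\le1$,
this forces $c'\ge3-n$, and so $c'\ge0$ by semi-positivity. Every nonconstant
sphere covers a simple one. Hence the image of a tree of Chern number $c$ is a
connected union of distinct simple spheres, whose Chern numbers are nonnegative
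and have sum at most $c$.

For $R^1_c$, take chains with $l=1$ and $c'\le c$, evaluate at $0$, and restrict
to countably many local slices for the four-dimensional stabilizer of $0$.
For $R^2_c$, take all chains with $c'\le c$, evaluate at the ends $u_1(0)$ and
$u_l(\infty)$, and restrict to slices for the free action of $(\C^*)^l$. Add a
copy of $R^1_c$ to cover the case $v=v'$. If $v\ne v'$, take a shortest sequence
of the simple spheres leading from $v$ to $v'$. By minimality the spheres are
distinct, and each is entered and left at different points. After
reparametrization it is a chain.
\end{proof}

\begin{lemma}\label{principal}
Let $(\tau,s):T\to P\times S$ be a smooth map from a manifold, along which the
number of nodes is constant. The normalizations $\Sigma_t$ of $C_{s(t)}$ then
form a smooth bundle over $T$. Let $z_1,\dots,z_l$ be disjoint sections of it,
and let $f_1,\dots,f_l:T\to V$ be smooth. For generic $\nu$, the pairs $(t,u)$
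such that $u:\Sigma_t\to V$ solves \eqref{CR}, has class $A'$, and satisfies
$u(z_j(t))=f_j(t)$ are cut out transversally. They form a manifold of dimension
\[
\dim T+2c_1(A')+n\chi(\Sigma_t)-2nl .
\]
\end{lemma}

\begin{proof}
Trivialize the bundle locally so that the $z_j$ are constant. The graph of $u$
is embedded away from the nodes. So variations of $\nu$ change the equation
arbitrarily on an open subset of each component of $\Sigma_t$. By Lemma
\ref{linear} the full linearization is onto. Riemann--Roch gives the dimension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Choose $J$ as in Lemma \ref{chains}. Cover $S^\circ$ and the submanifolds making
up $S\setminus S^\circ$ by countably many balls $S'$, over which the branches of
the nodes can be labelled. If there are $h$ nodes, the normalization has
$n\chi=2n(1-g)+2nh$.

Given a stable map over $S'$, forget its trees and keep its restriction $u$ to
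the normalization. We describe $u$ by Lemma \ref{principal}, forming $T$ from
$S'$ and the factors in the table below. Each condition says that the value of
$u$ at a point of attachment equals a point of $V$ supplied by the factor. The
last column records, for $\delta=0$, an upper bound for the change from
$\dim S'+2c_1(A)+2n(1-g)$. A tree of Chern number $c$ lowers $2c_1(A')$ by $2c$.
\begin{center}\small
\begin{tabular}{llcl}
feature & factor of $T$ & conditions & change of dimension\\ \hline
node without a tree & $V$ & 2 & $2n+2n-4n=0$\\
tree at a node & $R^2_c$ & 2 & $(2n+2c-2)+2n-4n-2c=-2$\\
tree at a marked point & $R^2_c$ & 1 & $(2n+2c-2)-2n-2c=-2$\\
tree at another point $z$ & $R^1_c$ and $z$ & 1 & $(2n+2c-4)+2-2n-2c=-2$
\end{tabular}
\end{center}
In the third row, the free end of $R^2_c$ supplies the value at the marked point.
In this way the value of $e$ at the stable map lies in a smooth image of the
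manifold given by Lemma \ref{principal}.

Only countably many such problems occur, and they do not depend on $\nu$. So a
generic $\nu$ makes all of them transverse. The problems over $S^\circ$ without
trees give the required surjectivity on $\M$. Every other problem has a tree or
has $\dim S'\le\dim S-2$. Hence $\dim\Omega\le m-2$. The normalized fibers of
the auxiliary families in (1) are normalized fibers of $\cC$, so their problems
can be added to the list. This proves (1).

For (2), start from any path with the given ends and perturb it over $(0,1)$.
If there is no tree, include $P$ as a factor of $T$. Otherwise let the factor
of the first tree determine $\tau$, and ignore the $P$-coordinates of the other
factors. Each tree now changes the dimension by at most $-1$. So over $(0,1)$ we
get $\dim\Omega\le m-1=(m+1)-2$. For $\tau\le0$ and $\tau\ge1$, both regularity
conditions hold by hypothesis.
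\end{proof}

\section{Proof of Propositions \ref{props} and \ref{nodal}}

\begin{proof}[Proof of Proposition \ref{props}]
(1) Apply Definition \ref{class} to the path of Proposition \ref{generic}(2).
We get a class on $Z\times\R$. Over $\tau<0$ and over $\tau>1$ it restricts to
the pull-backs of the two classes being compared, so these are equal.

(2) Choose a pair which is regular for both $\cC$ and $\phi^*\cC$. The moduli
space of $\phi^*\cC$ is $S'\times_S\M$, and its bad set is
$(\phi\times\id)^{-1}\Omega$. Surjectivity of its linearization says that
$\phi\times\id$ is transverse to $e$. Poincar\'e duals are natural under
transverse pull-back. So the two classes agree off the bad set, and hence
everywhere.

(3) Choose pairs $(J,\nu_1)$ and $(J,\nu_2)$, with the same $J$, which are
regular in all classes. The moduli space of the disjoint union is the union over
$A_1+A_2=A$ of the products $\M_1\times\M_2$. This union is locally finite by
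Theorem \ref{gromov}. The bad set is the union of the sets
$\Omega_1\times e(\Mb_2)$ and $e(\Mb_1)\times\Omega_2$, so the combined pair is
regular. The dual of a product of proper maps is the product of their duals.
\end{proof}

Proposition \ref{nodal} needs an elementary lemma about the neck. Let $D$ be the
disjoint union of two closed unit discs, with coordinates $x$ and $y$. Let
$D_r\subset D$ be the two open discs of radius $r$. Let $W$ be the space of
$\xi\in W^{1,4}(D,\C^n)$ having the same value, denoted $\xi(0)$, at the two
centers.

For $0<r\le\frac12$, let $\sigma$ exchange the discs by the rule $xy=r^2$. It
maps $D\setminus D_r$ into $\overline{D_r}$. The annulus
$\{xy=r^2,\ |x|,|y|\le1\}$ is $D\setminus D_r$ with its inner circles identified
by $\sigma$. Fix a cutoff function $\zeta$ equal to $1$ on $D_{1/2}$ and to $0$
near $\partial D$. On $D\setminus D_r$ define
\[
E_r\xi=\zeta\cdot(\xi\circ\sigma-\xi(0)),\qquad
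\Lambda_r\xi=\db\zeta\cdot(\xi\circ\sigma-\xi(0)),\qquad
G_r\xi=\xi+E_r\xi .
\]
We extend $\Lambda_r\xi$ by zero over $D_r$. Constants $C$ below depend only on
$n$ and $\zeta$.

\begin{lemma}\label{neck}
\emph{(1)} Put $\|\xi\|_r=\|d\xi\|_{L^4(D_r)}$. For $r\le\rho\le1$,
\[
\|E_r\xi\|_\infty\le Cr^{1/2}\|\xi\|_r,\qquad
\|\Lambda_r\xi\|_\infty\le Cr\|\xi\|_r,\qquad
\|dE_r\xi\|_{L^4(D\setminus D_\rho)}\le C\frac r\rho\|\xi\|_r .
\]
\emph{(2)} $G_r$ maps the subspace of those $\xi\in W$ which are holomorphic on
$D_r$ isomorphically onto $W^{1,4}$ of the annulus. On this subspace,
$\db G_r\xi=\db\xi+\Lambda_r\xi$.
\end{lemma}

\begin{proof}
(1) Morrey's inequality gives $|\xi(y)-\xi(0)|\le C|y|^{1/2}\|\xi\|_r$ on $D_r$.
On the support of $d\zeta$ we have $|\sigma|\le2r^2$. This gives the first two
bounds and handles the term involving $d\zeta$ in the third. The map $\sigma$
is conformal and $|d\sigma|\le(r/\rho)^2$ outside $D_\rho$. A change of variables
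therefore gives
\[
\int_{D\setminus D_\rho}|d(\xi\circ\sigma)|^4\le(r/\rho)^4\int_{D_r}|d\xi|^4 .
\]

(2) On the inner circles $G_r\xi=\xi+\xi\circ\sigma-\xi(0)$, which is
$\sigma$-invariant. So $G_r\xi$ is a function on the annulus. Conversely, expand
a given $v$ on the middle circle as $a+v_+(x)+v_-(y)$, where $v_\pm$ are power
series without constant term. These lie in $W^{1,4}(D_r)$. Indeed, if $h$ is a
$W^{1,4}$ extension of $v$ from the circle to the disc $|x|<r$, then $a+v_+$ is
$h$ minus the Cauchy transform of $\db h$, and the Calder\'on--Zygmund
inequality applies; likewise for $v_-$. The equation $G_r\xi=v$ forces
$\xi=a+v_\pm$ on the two halves of $D_r$ and $\xi=v-E_r\xi$ elsewhere. These
formulas agree on the circles and define the inverse. The last assertion holds
because $\xi\circ\sigma$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nodal}]
By Thom's theorem \cite{Th}, we may assume that $z=f_*[B]$ with $B$ a closed
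oriented $d$-manifold. Choose $(J,\nu)$ regular for $\cU$, $\phi^*\cU$ and
$\widetilde\cC$, with $\nu=0$ near the nodes of $\cU$. Perturb $f$ so that, for
the family $\phi^*\cU$, it is transverse to $e$ and misses $\Omega$. Put
$F_0=(\phi\times\id)\circ f$. A \emph{solution over} a map $F:B\to X\times V^k$
will mean a pair $(b,u)$, with $u$ a stable map of class $A$ and $e(u)=F(b)$.
Every solution over $F_0$ has one node, no trees, and an invertible
linearization.

A stable map for $\widetilde\cC$ with $u(x_{k+1})=u(x_{k+2})$ gives one for
$\phi^*\cU$ by joining these two points. So $f\times\Delta$ misses the bad set of
$\widetilde\cC$, and it meets the moduli space of $\widetilde\cC$ exactly in the
solutions over $F_0$. The two linearizations differ by a complex linear
isomorphism, which eliminates the common value at $x_{k+1}$ and $x_{k+2}$. Hence
there are finitely many solutions over $F_0$, and by \eqref{count} their signed
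number is $\langle I_{\widetilde\cC},z\times[\Delta]\rangle$.

Near each of the finitely many points $b_0$ that occur, use the coordinates of
Lemma \ref{frames}(3). The $t$-coordinate of $F_0$ vanishes identically there.
Define $F_r$ by replacing it with $r^2\psi(b)$, where $\psi$ is a cutoff function
equal to $1$ near $b_0$. We prove the following for each solution $(b_0,u_0)$
over $F_0$.

\medskip
\noindent{\bf Claim.} \emph{For small $r>0$ there is a solution $(b_r,v_r)$ over
$F_r$, converging to $(b_0,u_0)$ as $r\to0$, whose linearization is invertible
and has the same sign. Any sequence of solutions over $F_{r_i}$, $r_i\to0$, which
converges to $(b_0,u_0)$ is eventually $(b_{r_i},v_{r_i})$.}
\medskip

By Theorem \ref{gromov}, the Claim accounts for all solutions over $F_r$ when $r$
is small. They have smooth domains, so $F_r$ misses the bad set of $\cU$. Since
$F_r$ is homotopic to $F_0$, formula \eqref{count} then proves the proposition.

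\medskip
\noindent{\bf The equation.} Choose coordinates on $V$ centered at the image of
the node, with $J(0)=i$. In a small ball $O$, a map $v$ is $J$-holomorphic if and
only if
\[
\db v+Q(v)\,dv=0,
\]
where $Q(v)\,dv$ is the $(0,1)$-part of $\frac12(J(v)-i)\,dv\circ j$. Thus
$Q(0)=0$. Shrink $O$ so that $|Q|\le\epsilon$, where $\epsilon$ depends only on
$n$ and $\zeta$ and is fixed in Step 2.

Let $\Sigma$ be the normalized domain of $u_0$. The coordinates $x,y$ identify
$D$ with a subset of $\Sigma$. We may assume that they were rescaled at the
outset so that $u_0(D)\subset O$, and so that the region $|x|,|y|\le1$ contains
no marked point and has $\nu=0$. Trivialize $\cU$ smoothly outside this region,
keeping $x$ and $y$ fixed along its boundary and keeping the marked points fixed.
For $b$ near $b_0$, the curve over $F_r(b)$ is then $\Sigma_r=\Sigma\setminus D_r$
with its boundary circles identified by $\sigma$. Its complex structure is
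standard on $D$. Outside $D$, the complex structure and $\nu$ are smooth in
$(r,b)$.

Consider $W^{1,4}$ maps $u:\Sigma\to V$ near $u_0$ with equal values at the two
centers. As a chart on this space, use the exponential map of a metric which is
Euclidean on $O$. Set $G_ru=u$ outside $D$, and let $\one_r$ be the indicator
function of $\Sigma_r$. Define $\cF_r(b,u)$ to have three components. The first
is $\db_Ju-\nu$ on $\Sigma\setminus D$, trivialized by parallel transport as
usual. The second is the error in the conditions at the marked points, in local
coordinates. The third, in $L^4(D)$, is
\begin{equation}\label{F}
\db u+\Lambda_ru+\one_r\,Q(G_ru)\,d(G_ru).
\end{equation}
For $r=0$ we take $\Lambda_0=0$ and $G_0=\id$. The source and target of $\cF_r$
do not depend on $r$. On $D_r$, the vanishing of \eqref{F} says that $u$ is
holomorphic. By Lemma \ref{neck}(2), it then says on $D\setminus D_r$ that $G_ru$
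is $J$-holomorphic. So a zero $(b,u)$ of $\cF_r$ gives a solution $(b,G_ru)$ over
$F_r$, smooth by elliptic regularity. Moreover $d\cF_0(b_0,u_0)$ is invertible.

\medskip
\noindent{\bf Step 1: existence.} We show that
\begin{equation}\label{conv}
\cF_r(b,u)\to0,\qquad \|d\cF_r(b,u)-d\cF_0(b_0,u_0)\|\to0
\qquad\text{as }(r,b,u)\to(0,b_0,u_0).
\end{equation}
Only \eqref{F} needs attention. Put $v=G_ru$. Since $\|u\|_r\to0$, Lemma
\ref{neck}(1) with $\rho=r$ gives
\begin{equation}\label{v}
\one_r(v-u_0)\to0\ \text{ uniformly},\qquad \one_r\,dv\to du_0\ \text{ in }L^4 .
\end{equation}
This proves the first half of \eqref{conv}. The derivative of \eqref{F} in the
direction $\xi$ is
\[
\db\xi+\Lambda_r\xi+\one_r\bigl(dQ(v)G_r\xi\bigr)\,dv+\one_rQ(v)\,d\xi
+\one_rQ(v)\,dE_r\xi .
\]
We check each term in operator norm. The second tends to zero by Lemma
\ref{neck}(1). The third tends to $(dQ(u_0)\xi)\,du_0$, by \eqref{v} and the
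bound on $\|E_r\xi\|_\infty$. The fourth tends to $Q(u_0)\,d\xi$, because
$Q(u_0)$ vanishes at the centers and so $\one_rQ(v)\to Q(u_0)$ uniformly. Split
the last term at the radius $\rho=\sqrt r$. Inside this radius, $Q(v)\to0$
uniformly and $dE_r$ is bounded. Outside it, $dE_r$ has norm at most $C\sqrt r$.
So the last term tends to zero, and \eqref{conv} follows.

By the contraction principle, there is a fixed neighborhood of $(b_0,u_0)$ in
which $\cF_r$ has exactly one zero $(b_r,u_r)$ for each small $r$, and
$(b_r,u_r)\to(b_0,u_0)$. Put $v_r=G_ru_r$.

\medskip
\noindent{\bf Step 2: uniqueness.} Let $(b,v)$ run through a sequence of
solutions over $F_r$, with $r\to0$, converging to $(b_0,u_0)$. By Theorem
\ref{gromov}, eventually there are no trees and $v$ maps the annulus into $O$.
Also $\one_r(v-u_0)\to0$ uniformly, and $v\to u_0$ smoothly away from the node.
Use Lemma \ref{neck}(2) to write $v=G_ru$ with $u$ holomorphic on $D_r$. Then
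\eqref{F} vanishes, so on $D$ the difference $\xi=u-u_0$ satisfies
\[
-\db\xi=\Lambda_r\xi+\one_rQ(v)\,dG_r\xi
+\bigl[\Lambda_ru_0+\one_rQ(v)\,dG_ru_0-Q(u_0)\,du_0\bigr].
\]
The bracket tends to zero in $L^4$ by \eqref{v} applied to $G_ru_0$. Near
$\partial D$ we have $u=v$, so $\xi\to0$ smoothly there. The
Calder\'on--Zygmund inequality and Lemma \ref{neck}(1) give
\[
\|\xi\|_{W^{1,4}(D)}\le C\|\db\xi\|_{L^4(D)}+o(1)
\le C'(r+\epsilon)\|\xi\|_{W^{1,4}(D)}+o(1),
\]
where $C'$ depends only on $n$ and $\zeta$. Fix $\epsilon<1/(2C')$. Then
$u\to u_0$ in $W^{1,4}(\Sigma)$, and eventually $(b,u)$ is the zero found in
Step 1.

\medskip
\noindent{\bf Step 3: the sign.} Let $\cL_r$ be the linearization at
$(b_r,v_r)$, and $\cL_0$ that at $(b_0,u_0)$. Choose a complex trivialization of
$(TV,J)$ over $O$, and a complex connection which is trivial in it. Parallel
transport identifies $v_r^*TV$ with $u_0^*TV$ over $\Sigma_r$. On
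$D\setminus D_r$ we have $\cL_r=\db+a_r$, where the zeroth order term $a_r$ is
smooth in $v_r$ and linear in $dv_r$. By \eqref{v}, $\one_ra_r\to a_0$ in $L^4$.
Outside $D$, the leading coefficients of $\cL_r$ converge uniformly to those of
$\cL_0$, and the others converge in $L^4$.

Define $\widehat\cL_r$ on the domain of $\cL_0$ to be $\cL_r$ outside $D$ and at
the marked points, and to be
\[
\db\xi+\Lambda_r\xi+\one_ra_rG_r\xi\qquad\text{on }D .
\]
By Lemma \ref{neck}(1), $\widehat\cL_r\to\cL_0$ in norm. So for small $r$ it is
invertible and has the sign of $\cL_0$. On the subspace where $\xi$ is holomorphic
on $D_r$, it equals $\cL_r\circ G_r$ and takes values vanishing on $D_r$. The two
quotient spaces are both $L^4(D_r)$, the first by means of $\db$, and the induced
map between them is the identity. The maps $G_r$, $\Lambda_r$ and $\db$ are
complex linear, so the same description holds along the segments which define
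the signs. Hence $\cL_r$ is invertible and has the sign of $\widehat\cL_r$.

This proves the Claim, and with it the proposition.
\end{proof}

\begin{thebibliography}{AMS}\small

\bibitem[AMS]{AMS} M. Abouzaid, M. McLean and I. Smith, Gromov--Witten invariants
in complex oriented generalised cohomology theories, arXiv:2307.01883.

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of
Algebraic Curves II}, Springer, 2011.

\bibitem[FO]{FO} K. Fukaya and K. Ono, Arnold conjecture and Gromov--Witten
invariant, Topology 38 (1999).

\bibitem[G]{G} M. Gromov, Pseudo holomorphic curves in symplectic manifolds,
Invent. Math. 82 (1985).

\bibitem[H]{H} A. Hirschi, Properties of Gromov--Witten invariants defined via
global Kuranishi charts, arXiv:2312.03625.

\bibitem[HS]{HS} A. Hirschi and M. Swaminathan, Global Kuranishi charts and a
product formula, preprint, 2022.

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton,
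1941.

\bibitem[HT]{HT} M. Hutchings and C. H. Taubes, Gluing pseudoholomorphic curves
along branched covered cylinders II, arXiv:0705.2074.

\bibitem[IP]{IP} E.-N. Ionel and T. H. Parker, Thin compactifications and relative
fundamental classes, arXiv:1512.07894.

\bibitem[IS]{IS} S. Ivashkovich and V. Shevchishin, Deformations of noncompact
complex curves and meromorphic envelopes of spheres, arXiv:math/9812005.

\bibitem[LT]{LT} J. Li and G. Tian, Virtual moduli cycles and Gromov--Witten
invariants of general symplectic manifolds, in \emph{Topics in Symplectic
4-Manifolds}, International Press, 1998.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and
Symplectic Topology}, 2nd ed., AMS, 2012.

\bibitem[RRS]{RRS} J. Robbin, Y. Ruan and D. Salamon, The moduli space of regular
stable maps, arXiv:1205.1662.

\bibitem[RT1]{RT1} Y. Ruan and G. Tian, A mathematical theory of quantum
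cohomology, J. Differential Geom. 42 (1995).

\bibitem[RT2]{RT2} Y. Ruan and G. Tian, Higher genus symplectic invariants and
sigma model coupled with gravity, arXiv:alg-geom/9601005; Invent. Math. 130 (1997).

\bibitem[Sh]{Sh} V. Shevchishin, Pseudoholomorphic curves and the symplectic
isotopy problem, arXiv:math/0010262.

\bibitem[Sie]{Sie} B. Siebert, Gromov--Witten invariants for general symplectic
manifolds, arXiv:dg-ga/9608005.

\bibitem[Sik]{Sik} J.-C. Sikorav, The gluing construction for normally generic
$J$-holomorphic curves, arXiv:math/0102004.

\bibitem[Th]{Th} R. Thom, Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables, Comment. Math. Helv. 28 (1954).

\bibitem[To]{To} B. Totaro, The Chow ring of a classifying space, Proc. Sympos.
Pure Math. 67 (1999).

\bibitem[Ye]{Ye} R. Ye, Gromov's compactness theorem for pseudo holomorphic
curves, Trans. Amer. Math. Soc. 342 (1994).

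\bibitem[Z]{Z} A. Zinger, Real Ruan--Tian perturbations, arXiv:1701.01420.

\end{thebibliography}

\end{document}
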